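\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb{C}}}
\newcommand{\bQ}{{\mathbb{Q}}}
\newcommand{\bR}{{\mathbb{R}}}
\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\cM}{{\mathcal{M}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\cP}{{\mathcal{P}}}
\newcommand{\cS}{{\mathcal{S}}}
\newcommand{\cY}{{\mathcal{Y}}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\td}{\operatorname{td}}

\begin{document}

\title[Redundant Rigidity on Surfaces]{A Short Proof that Generic Globally
Rigid Frameworks on Surfaces are Redundantly Rigid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jackson, McCourt and Nixon showed that a generic globally rigid framework on
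the sphere, cylinder, cone or ellipsoid is redundantly rigid, provided that it
has enough vertices. We give a short proof from textbook facts. Derivations of
the real field show that the space of equivalent frameworks is smooth, and
counting coordinates shows that its quotient by the isometries of the surface
is a compact manifold. We also show that the original statement fails in
exactly one case, that of six vertices on the ellipsoid, and that this case is
restored when uniqueness is required up to isometries of the ellipsoid.
\end{abstract}

\maketitle

\section{Introduction}

A bar-joint framework $(G,p)$ in $\bR^d$ consists of a finite graph $G=(V,E)$
and a position $p(v)\in\bR^d$ for each vertex $v$. A second framework $(G,q)$
is \emph{equivalent} to $(G,p)$ if it gives every edge the same length, and
\emph{congruent} to $(G,p)$ if it puts every pair of vertices at the same
distance. We call $(G,p)$ \emph{globally rigid} if all equivalent frameworks
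are congruent to it, and \emph{rigid} if this holds for those which can be
reached from $(G,p)$ along a continuous path of equivalent frameworks. It is
\emph{redundantly rigid} if $(G-e,p)$ is rigid for each $e\in E$. These notions
are linked by a theorem of Hendrickson.

\begin{thm}[\cite{Hen}]
Every generic globally rigid framework in $\bR^d$ with at least $d+2$ vertices
is redundantly rigid.
\end{thm}

Nixon, Owen and Power \cite{NOP} developed a rigidity theory for frameworks in
$\bR^3$ whose vertices must stay on a given surface. Jackson, McCourt and Nixon
then extended Hendrickson's theorem to four such surfaces. Our purpose is to
give a short proof of their main result. The terms in its statement are defined
in Section \ref{sec:surfaces}.

\begin{thm}[{\cite[Theorem 8.2]{JMN}}]\label{thm:main}
Let $\cM$ be the sphere, cylinder, cone or ellipsoid, and let $G$ have at least
$4$, $5$, $6$ or $7$ vertices, respectively. Then every quasi-generic globally
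rigid framework $(G,p)$ on $\cM$ is redundantly rigid on $\cM$.
\end{thm}

The statement in \cite{JMN} also allows six vertices on the
ellipsoid.\footnote{All references to \cite{JMN} are to the arXiv version of
June 2013. The bounds in Theorem \ref{thm:main} are those with which the result
is later quoted in \cite[Section 2]{JN1}.} That case is false, and we give a
counterexample in Section \ref{sec:six}. It becomes true if global rigidity is
taken to mean uniqueness up to isometries of $\cM$. In fact we prove this
version for all four surfaces and all graphs with at least four vertices
(Theorem \ref{thm:orbit}).

The proof in \cite{JMN} moves frameworks into a standard position and studies
the effect of this on genericity. It combines the rank characterisation of
rigidity from \cite{NOP} with the theorems of Tarski--Seidenberg and Sard to
show that deleting a non-redundant edge frees the framework to move round a
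circle. It then analyses the ways in which a discrete isometry can act on arcs
of this circle. We need none of these steps. Smoothness comes from a single
inequality, proved in Section \ref{sec:map} by applying derivations of $\bR$ to
the coordinates of the vertices. In Section \ref{sec:global} we divide by the
whole isometry group of $\cM$ at once, after which the Intermediate Value
Theorem finishes the argument.

Several of the ideas we use are due to others. Following the length of a
deleted edge round a circle is Hendrickson's idea. Quotients by the isometry
group are used by Gortler, Healy and Thurston \cite{GHT}. Compactness and a
free action on a generic fibre are central to the recent extension of
Hendrickson's theorem to symmetric frameworks by Cruickshank, Kir\'aly, Schulze
and Tanigawa \cite{CKST}; see \cite{DHN,GJN} for other extensions. The use of
transcendence degree to exclude special positions comes from \cite{JMN}, as
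does the parameter count in Section \ref{sec:unique}. Lemma \ref{lem:rank} is a
form of the classical Jacobian criterion for algebraic independence, and plays
the role that \cite[Proposition 3.3]{Con} has for frameworks in $\bR^d$.

\section{Frameworks on Surfaces}\label{sec:surfaces}

Throughout, $\cM\subset\bR^3$ is the zero set of one of the polynomials $h$
below, where $a,b$ are rational and $1<a<b$. We write $\Gamma$ for the Lie
group of isometries of $\bR^3$ which map $\cM$ onto itself, and $\ell$ for its
dimension.
\[
\begin{array}{l|l|l|c}
\cM & h & \Gamma & \ell\\ \hline
\text{sphere }\cS & x^2+y^2+z^2-1 & O(3) & 3\\
\text{cylinder }\cY & x^2+y^2-1 & O(2)\times\{z\mapsto \pm z+c : c\in\bR\} & 2\\
\text{cone }\cC & x^2+y^2-z^2 & O(2)\times\{z\mapsto\pm z\} & 1\\
\text{ellipsoid }\cE & x^2+ay^2+bz^2-1 & \text{sign changes of }x,y,z & 0
\end{array}
\]
Here $O(2)$ acts on the coordinates $x,y$. Let $\cM_0$ be the set of smooth
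points of $\cM$. This is all of $\cM$, except that the origin is removed when
$\cM=\cC$.

Let $V=\{v_1,\dots,v_n\}$ and put $p_i=p(v_i)$. A framework $(G,p)$ is
\emph{on $\cM$} if $p=(p_1,\dots,p_n)\in\cM^n$. Rigidity, redundant rigidity
and global rigidity \emph{on $\cM$} are defined as in the introduction, with
all frameworks required to be on $\cM$.

For a finite tuple $w$ of real numbers, let $\td w$ be the transcendence degree
of $\bQ(w)$ over $\bQ$. Each point $w\in\cM$ has $\td w\le2$. If $w$ also lies
in a coordinate plane then $\td w\le1$, because $h$ does not vanish identically
on that plane. A framework $(G,p)$ on $\cM$ is \emph{generic} if $\td p=2n$,
which forces $p\in\cM_0^n$. It is \emph{quasi-generic} if it is the image of a
generic framework under an element of $\Gamma$.

We use the following standard fact of dimension theory (see
\cite[Chapter I]{Har}): a point of a $k$-dimensional complex algebraic set
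defined over a field $K$ has transcendence degree at most $k$ over $K$. Since
$h$ is irreducible over $\bC$, the equations $h(q_1)=\dots=h(q_n)=0$ define an
irreducible complex variety of dimension $2n$, and its proper algebraic subsets
have smaller dimension. Hence, for generic $p$ and any polynomial $P$ with
rational coefficients,
\begin{equation}\label{eq:generic}
P(p)=0\quad\Longrightarrow\quad P(q)=0\text{ for all }q\in\cM^n.
\end{equation}

\section{The Rigidity Map}\label{sec:map}

For an edge $e=v_iv_j$ let $f_e(q)=\|q_i-q_j\|^2$. The \emph{rigidity map} of
$G$ is $f_G=(f_e)_{e\in E}$. For $q\in\cM_0^n$ we regard its derivative
$df_G|_q$ as a linear map on the $2n$-dimensional tangent space
\[
T_q=\{s\in(\bR^3)^n:\nabla h(q_i)\cdot s_i=0\text{ for }1\le i\le n\}.
\]

A \emph{derivation} of $\bR$ is an additive map $\delta:\bR\to\bR$ with
$\delta(st)=s\,\delta(t)+t\,\delta(s)$. Derivations vanish on $\bQ$, and so
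\begin{equation}\label{eq:chain}
\delta(P(w))=\nabla P(w)\cdot\delta w
\end{equation}
for every polynomial $P$ with rational coefficients, where $\delta$ is applied
to the tuple $w$ coordinatewise. The values of a derivation on an algebraically
independent set $B$ can be prescribed arbitrarily, and they determine its
values on all numbers algebraic over $\bQ(B)$
\cite[Chapter VIII, Section 5]{Lang}. It follows that
\[
D(w)=\{\delta w:\delta\text{ is a derivation of }\bR\}
\]
is a real vector space of dimension $\td w$.

\begin{lem}\label{lem:rank}
Let $(G,p)$ be a generic framework on $\cM$ and let $q\in\cM_0^n$. Then
\[
\td f_G(q)\le\rank df_G|_q\le\td f_G(p).
\]
\end{lem}

\begin{proof}
Applying \eqref{eq:chain} to $h$ and to each $f_e$ gives
\[
D(q)\subseteq T_q\qquad\text{and}\qquad df_G|_q(D(q))=D(f_G(q)).
\]
This proves the first inequality. At $p$ we have $D(p)=T_p$, as both spaces
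have dimension $2n$, and so $\rank df_G|_p=\td f_G(p)$. Finally,
$n+\rank df_G|_q$ is the rank of the Jacobian matrix of
$(f_G(q),h(q_1),\dots,h(q_n))$. By \eqref{eq:generic}, each minor of this
matrix which vanishes at $p$ also vanishes at $q$. Thus
$\rank df_G|_q\le\rank df_G|_p$.
\end{proof}

Given $p$, let $\cP_G=\{q\in\cM^n:f_G(q)=f_G(p)\}$. This set is closed in
$\bR^{3n}$ and invariant under $\Gamma$.

\begin{cor}\label{cor:manifold}
Let $(G,p)$ be a generic framework on $\cM$ with $\cP_G\subseteq\cM_0^n$. Then
$\cP_G$ is a smooth manifold of dimension $2n-\td f_G(p)$, and its tangent
space at $p$ is $\ker df_G|_p$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:rank}, the rank of $df_G$ takes its maximum value
$\td f_G(p)$ at every point of $\cP_G$. It is therefore constant on a
neighbourhood of $\cP_G$ in $\cM_0^n$, and the Constant Rank Theorem
\cite[Theorem 5.12]{Lee} applies.
\end{proof}

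\section{Congruent Frameworks}\label{sec:unique}

The next lemma is the only place where we need more than four vertices. Its
proof is the count from \cite[Section 7]{JMN}, except that an ellipsoid is
given six parameters instead of five.

\begin{lem}\label{lem:congruent}
Let $(G,p)$ be a generic framework on $\cM$ with $n\ge7-\ell$, and let $(G,q)$
be a congruent framework on $\cM$. Then $q$ lies in the orbit $\Gamma p$.
\end{lem}

\begin{proof}
We have $q=gp$ for some isometry $g(w)=A(w-c)$ of $\bR^3$. The coefficients of
$h\circ g$ lie in a field $K$ of transcendence degree at most $6-\ell$ over
$\bQ$. To see this, let $u$ be the third row of $A$, a unit vector. The
coefficients are rational polynomials in $c$ for the sphere (three parameters),
in $u$ and the component of $c$ orthogonal to $u$ for the cylinder (four), in
$u$ and $c$ for the cone (five), and in $A$ and $c$ for the ellipsoid (six).

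Suppose $g\notin\Gamma$. Then the irreducible polynomials $h$ and $h\circ g$
are not proportional, so their common zeros form an algebraic set of dimension
at most one defined over $K$. This set contains every $p_i$. Hence
$2n=\td p\le(6-\ell)+n$, contrary to $n\ge7-\ell$.
\end{proof}

\section{Global Rigidity}\label{sec:global}

We use two standard facts about manifolds without boundary. If a Lie group
$\Gamma$ acts smoothly, freely and properly on a manifold $X$, then $X/\Gamma$
is a manifold of dimension $\dim X-\dim\Gamma$ \cite[Theorem 21.10]{Lee}. A
compact connected manifold of dimension one is a circle \cite[Appendix]{Mil}.
Our actions are automatically proper, because $\Gamma$ is a closed group of
Euclidean isometries.

\begin{thm}\label{thm:orbit}
Let $(G,p)$ be a generic framework on $\cM$ with $n\ge4$, and suppose that
$\cP_G=\Gamma p$. Then $(G,p)$ is redundantly rigid on $\cM$.
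\end{thm}

\begin{proof}
The orbit $\Gamma p$ lies in $\cM_0^n$ and has dimension at most $\ell$, so
Corollary \ref{cor:manifold} gives $\td f_G(p)\ge2n-\ell$. Let $e\in E$ and put
$H=G-e$. Omitting one number lowers the transcendence degree by at most one.
Hence every framework $(H,q)$ in $\bR^3$ which is equivalent to $(H,p)$,
whether or not it lies on $\cM$, satisfies
\begin{equation}\label{eq:count}
\td q\ \ge\ \td f_H(q)\ =\ \td f_H(p)\ \ge\ 2n-\ell-1.
\end{equation}
Both of the following claims are consequences of this bound.

\begin{claim}\label{claim:free}
$\Gamma$ acts freely on $\cP_H$.
\end{claim}

\begin{proof}
Suppose that $q\in\cP_H$ is fixed by some $g\ne1$ in $\Gamma$. From the table
in Section \ref{sec:surfaces}, the fixed points of $g$ lie in a plane which
some element of $\Gamma$ carries to a coordinate plane. (For $\cY$ and $\cC$,
this plane contains the $z$-axis if the $O(2)$ component of $g$ is non-trivial,
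and is horizontal otherwise.) We may therefore assume that all the $q_i$ lie in
a coordinate plane, so that $\td q\le n$. As $n\ge4$, this contradicts
\eqref{eq:count} when $\ell\le2$. On the sphere we may also rotate within the
plane to make $q_1$ rational. Then $\td q\le n-1<2n-4$, which again contradicts
\eqref{eq:count}.
\end{proof}

\begin{claim}\label{claim:compact}
$\cP_H\subseteq\cM_0^n$ and $\cP_H/\Gamma$ is compact.
\end{claim}

\begin{proof}
This is immediate for $\cS$ and $\cE$, which are smooth and compact.

Let $\cM=\cY$, on which $\Gamma$ is transitive. If $H$ were disconnected, we
could move two components separately to put a vertex of each at $(1,0,0)$. This
would give $\td q\le2n-4$, contrary to \eqref{eq:count}. So $H$ is connected,
and $\{q\in\cP_H:q_1=(1,0,0)\}$ is a compact set which meets every orbit.

Let $\cM=\cC$ and let $\Pi$ be the plane $z=0$. We first observe that
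\begin{itemize}
\item[$(*)$] no framework $(H,q)$ on $\cC\cup\Pi$ which is equivalent to
$(H,p)$ has a vertex at the origin.
\end{itemize}
Otherwise we could rotate about the $z$-axis to put a second vertex in the
plane $x=0$, giving $\td q\le0+1+2(n-2)=2n-3$, contrary to \eqref{eq:count}.
In particular $\cP_H\subseteq\cM_0^n$.

It remains to show that $\cP_H$ is bounded. Suppose that $q^k\in\cP_H$ and,
say, $\|q^k_1\|\to\infty$. Let $U$ be the component of $H$ containing $v_1$.
For $v_i$ in $U$ the vectors $w_i^k=q_i^k-q_1^k$ are bounded. After passing to
a subsequence, each $w_i^k$ tends to a limit $w_i$, and the unit vectors
$\nabla h(q_1^k)/(2\|q_1^k\|)$ tend to a unit vector $\nu$. Since $h$ is a
quadratic form,
\[
0=h(q_i^k)-h(q_1^k)=\nabla h(q_1^k)\cdot w_i^k+h(w_i^k).
\]
Dividing by $2\|q_1^k\|$ and taking limits gives $\nu\cdot w_i=0$. So the $w_i$
realise the edge lengths of $U$ in a plane, with $w_1=0$. Rotating this plane
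onto $\Pi$, and placing each vertex $v_j$ outside $U$ at $p_j$, we
contradict~$(*)$.
\end{proof}

By Corollary \ref{cor:manifold} and the two claims, $\cP_H/\Gamma$ is a compact
manifold of dimension $2n-\td f_H(p)-\ell$. By \eqref{eq:count} this dimension
is zero or one.

Suppose that it is one. Then $\dim\cP_H>\dim\cP_G$, so some tangent vector to
$\cP_H$ at $p$ is not in $\ker df_G|_p$. The derivative of $f_e$ along this
vector is non-zero. Thus $f_e$ takes values both above and below $f_e(p)$ at
points of $\cP_H$ arbitrarily close to $p$. Now $f_e$ descends to a continuous
function on $\cP_H/\Gamma$, and the component $\cO$ of the point $[p]=\Gamma p$
is a circle. Since $\cO\setminus\{[p]\}$ is connected, it contains a point
$[q]$ with $f_e(q)=f_e(p)$. Then $q\in\cP_G\setminus\Gamma p$, a contradiction.

Hence $\cP_H/\Gamma$ is discrete. Every path in $\cP_H$ which starts at $p$
therefore stays in $\Gamma p$, and $(G-e,p)$ is rigid on $\cM$.
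\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Global rigidity and redundant rigidity on $\cM$ are preserved by $\Gamma$, so
we may take $(G,p)$ to be generic. The hypothesis on $G$ says that
$n\ge7-\ell$. Global rigidity and Lemma \ref{lem:congruent} give
$\cP_G=\Gamma p$, and Theorem \ref{thm:orbit} applies.
\end{proof}

\section{Six Vertices on the Ellipsoid}\label{sec:six}

We now show that the bound for the ellipsoid in Theorem \ref{thm:main} cannot
be lowered to six. Let $G$ consist of a complete graph on $v_1,\dots,v_5$ and a
vertex $v_6$ joined to $v_1,v_2,v_3$.

\begin{prop}\label{prop:six}
There is a generic framework $(G,p)$ on $\cE$ which is globally rigid on $\cE$
but not redundantly rigid on $\cE$.
\end{prop}

\begin{proof}
Let $p_6'$ denote the mirror image of $p_6$ in the plane through $p_1,p_2,p_3$.
We choose $p$ so that $p_6'$ lies in the interior of the tetrahedron
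$p_1p_2p_3p_4$. For instance, take $p_4=(-1,0,0)$ and $p_6=(1,0,0)$, and let
$p_1p_2p_3$ be a triangle on $\cE\cap\{x=\frac12\}$ which surrounds
$(\frac12,0,0)$, so that $p_6'$ is the origin. The condition is open and
generic configurations are dense in $\cE^6$, so we may perturb $p$ to be
generic.

Every framework in $\bR^3$ equivalent to $(G,p)$ is congruent either to $(G,p)$
or to the framework obtained by replacing $p_6$ with $p_6'$. In the second case
one vertex is interior to the convex hull of four others, which cannot happen
on $\cE$. Hence $(G,p)$ is globally rigid on $\cE$.

Rotating $p_6$ about the line $p_1p_2$ gives a motion $p(t)$ of $(G-v_3v_6,p)$
in $\bR^3$. Neither $p_3$ nor $p_6$ lies on this line, so their distance is not
constant on any interval of time. It suffices to find isometries $g_t$ of
$\bR^3$, depending continuously on small $t$, with $g_0=1$ and
$g_tp(t)\in\cE^6$.

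Each $w\in\cE$ defines a linear functional
$\lambda_w(\xi)=\nabla h(w)\cdot\xi(w)$ on the six-dimensional space of
infinitesimal isometries $\xi$ of $\bR^3$. As $\Gamma$ is finite, no non-zero
$\xi$ is everywhere tangent to $\cE$. So some six of these functionals are
linearly independent. Applying \eqref{eq:generic} to their determinant shows
that $\lambda_{p_1},\dots,\lambda_{p_6}$ are linearly independent. This says
that the map $g\mapsto(h(gp_1),\dots,h(gp_6))$ on the Euclidean group has an
invertible derivative at $g=1$. The Implicit Function Theorem now provides
the~$g_t$.
\end{proof}

That $G-v_3v_6$ has an infinitesimal flex on the ellipsoid was already noted in
\cite[Section 2]{JMN}.

\section{Concluding Remarks}

\noindent1. The bound $n\ge4$ in Theorem \ref{thm:orbit} is needed on the
sphere. A generic triangle there is determined up to $O(3)$ by its edge
lengths, but it becomes flexible when an edge is deleted.

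\smallskip
\noindent2. In \cite[Claim 8.3]{JMN}, boundedness is deduced from connectivity
and standard position. On the cone, standard position confines $v_1$ only to a
pair of lines, so one must still show that the framework cannot slide to
infinity. The last paragraph of the proof of Claim \ref{claim:compact} supplies
this step.

\smallskip
\noindent3. A second necessary condition, on the connectivity of $G$, is
obtained in \cite[Proposition 8.1]{JMN} by a short reflection argument. We have
not used it. Jackson and Nixon \cite{JN2} have shown that, apart from small
complete graphs, the two conditions together characterise generic global
rigidity on the cylinder.

\end{document}
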